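\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\acl}{acl}
\def\forkindep{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

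\begin{document}
\title[Lotka-Volterra systems with any number of species]{Algebraic relations between solutions to Lotka-Volterra systems with any number of species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the complex Lotka-Volterra systems
\[X_i' = X_i\Big(r_i+\sum_{j=1}^n a_{ij}X_j\Big), \qquad 1\le i\le n,\]
in which $a_{ij}=0$ whenever $r_i=r_j$. We prove that all algebraic relations between generic solutions of such systems are multiplicative. For $n\geq 2$, such a system is minimal exactly when $(a_{ij})$ is irreducible with $\QQ$-linearly independent rows. Generic solutions of the minimal systems are algebraically independent unless two of them agree up to rescaling and permuting the species. For two species this is a theorem of Duan, Eagles and Jimenez. We also remove the hypothesis of distinct growth rates from their theorem, by computing the transcendence degree of an arbitrary family of solutions of classical planar systems. The proofs use logarithmic forms, their periods, and the canonical base property.
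\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic problem about a family of algebraic differential equations is to list the algebraic relations between their solutions. Model theory approaches it through \emph{minimality}. Call a solution $x$ of a complex polynomial vector field on $\mathbb{A}^n$ \emph{generic} if $\trdeg(x/\CC)=n$. The vector field is \emph{minimal} if for every generic solution $x$ and every differential field $K\supset\CC$,
\[\trdeg(x/K)\in\{0,n\}.\]
Minimality is known for large classes of equations with generic coefficients \cite{DF,Jaoui}. It is much harder to decide for each member of a given family, particularly in high dimension.

One family in which it has been decided is that of the classical Lotka-Volterra systems
\[
\begin{cases}\tag{$LV_{a,b,c,d}$}
X'=aXY+bX\\
Y'=cXY+dY
\end{cases}
\]
with $a,b,c,d\in\CC^*$. For $b/d\notin\QQ$, Duan and Nagloo \cite{DN} proved that the solutions with $xy\neq0$ form a strongly minimal set, and that distinct non-constant ones are algebraically independent. Duan, Eagles and Jimenez \cite{DEJ} extended this to $b\neq d$ and to several systems at once. By their main theorem, $s$ non-constant solutions with $x_ky_k\neq0$ of systems with $b_k\neq d_k$ have transcendence degree $2s$, unless two of the sets $\{c_kx_k,a_ky_k\}$ coincide. For $b=d$ they determine the invariant curves, but not the relations between several solutions. We know of no stronger result on these relations.

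This article has two goals:
\begin{itemize}
\item extend the theorem of \cite{DEJ} to any number of species, without assuming that the coefficients are generic,
\item remove the hypothesis $b\neq d$ in the planar case.
\end{itemize}

For $r\in\CC^n$ and a complex $n\times n$ matrix $A=(a_{ij})$, consider the system
\[
X_i'=X_i\Big(r_i+\sum_{j=1}^n a_{ij}X_j\Big),\qquad 1\le i\le n. \tag{$LV_{r,A}$}
\]
We call it \emph{admissible} if
\[r_i=r_j\ \Longrightarrow\ a_{ij}=0 .\]
Thus there is no self-interaction, and interacting species have different growth rates. For $LV_{a,b,c,d}$ this is the condition $b\neq d$.

Throughout, $F$ is an algebraically closed differential field with field of constants $\CC$, for instance the algebraic closure of a field of meromorphic functions. We write $z^m=\prod z_i^{m_i}$, and $\dim_\QQ$ of a set is the dimension of its $\QQ$-span. Our main result is that all relations between generic solutions are multiplicative.

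\begin{thmx}\label{A}
Let $x^{(1)},\dots,x^{(s)}$ be generic solutions in $F$ of admissible Lotka-Volterra systems, possibly with different numbers of species, and let $z=(z_1,\dots,z_N)$ list all their coordinates. For every algebraically closed differential field $\CC\subset K\subset F$,
\[\trdeg(z/K)=N-\rk\{m\in\ZZ^N: z^m\in K\}.\]
In particular,
\[\trdeg(z/\CC)=\dim_\QQ\{z_1'/z_1,\dots,z_N'/z_N\}.\]
Moreover, any pairwise non-proportional $z_i$, together with $1$, are linearly independent over $\CC$.
\end{thmx}

Each $z_i'/z_i$ is an affine function of $z$. So once we know which coordinates are proportional, $\trdeg(z/\CC)$ is the rank of an explicit matrix. Generic solutions are plentiful: if the rows of $(r\,|\,A)$ are $\QQ$-linearly independent, every initial condition outside countably many hypersurfaces gives one (Remark \ref{rem: exist}).

Recall that $A$ is \emph{irreducible} if there is no proper non-empty set $I$ of indices with $a_{ij}=0$ for all $i\in I$ and $j\notin I$. Let $\rk_\QQ A$ be the dimension of the $\QQ$-span of the rows of $A$, and put
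\[E(r,A)=\{\langle l,r\rangle: l\in\QQ^n,\ l^{T}A=0\}\subset\CC .\]
Two solutions are \emph{equivalent} if one is obtained from the other by permuting the coordinates and multiplying them by non-zero complex numbers.

\begin{thmx}\label{B}
Consider admissible systems with at least two species.
\begin{enumerate}
\item $LV_{r,A}$ is minimal if and only if $A$ is irreducible and $\rk_\QQ A=n$.
\item Let $x^{(1)},\dots,x^{(s)}$ be pairwise inequivalent generic solutions in $F$ of systems $LV_{r^{(k)},A^{(k)}}$ with irreducible matrices. Then
\[\trdeg(x^{(1)},\dots,x^{(s)}/\CC)=\sum_{k}\rk_\QQ A^{(k)}+\dim_\QQ\sum_{k}E(r^{(k)},A^{(k)}).\]
If the systems are minimal, all the coordinates of these solutions are therefore algebraically independent over $\CC$.
\end{enumerate}
\end{thmx}

Theorem \ref{B} contains the main theorem of \cite{DEJ} (see Subsection \ref{subsec: planar}). It also shows, for example, that every food chain
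\[X_i'=X_i(r_i+a_{i,i-1}X_{i-1}+a_{i,i+1}X_{i+1}),\qquad X_0=X_{n+1}=0,\]
with $n$ even, non-zero interaction coefficients and $r_i\neq r_{i+1}$ is minimal, since its matrix is irreducible and invertible.

Theorem \ref{A} does not assume minimality, and this lets us reach the second goal.

\begin{thmx}\label{C}
For $1\le k\le s$, let $(x_k,y_k)\in F^2$ be any non-constant solution of $LV_{a_k,b_k,c_k,d_k}$, where $a_k,b_k,c_k,d_k\in\CC^*$. Put
\[I=\{k: x_ky_k\neq0,\ b_k\neq d_k\},\qquad J=\{k: x_ky_k\neq0,\ b_k=d_k\}.\]
Let $\lambda_k=d_k$ if $x_k=0$ and $\lambda_k=b_k$ otherwise, and let $\nu$ be the number of distinct sets $\{c_kx_k,a_ky_k\}$ with $k\in I$. Then
\[\trdeg(x_1,y_1,\dots,x_s,y_s/\CC)=2\nu+\dim_\QQ\{\lambda_k\}_{k\notin I}+\dim_\QQ\{c_kx_k-a_ky_k\}_{k\in J}.\]
\end{thmx}

One might hope that Theorem \ref{A} holds for all solutions with non-constant coordinates, or for all Lotka-Volterra systems. Both statements are false, as we show in Subsection \ref{subsec: examples}. For $n\geq3$ we prove minimality, and leave open whether the generic type is strongly minimal.

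Let us describe the method. The arguments of \cite{DN,DEJ} are two-dimensional. They classify invariant curves, and then follow Brestovski \cite{Bre} in comparing invariant volume forms, using a lemma of Rosenlicht \cite{Ros} to separate the exact and logarithmic parts of a $1$-form. We keep Brestovski's idea, and replace that lemma by Deligne's theorem that a non-zero logarithmic form is never exact. It follows that invariant hypersurfaces and finite correspondences must also be invariant under the \emph{linear part} of the system. Admissibility then forces them to be multiplicative.

In higher dimension one must also control almost fibrations with fibers of any dimension. This is the main new step, Theorem \ref{thm: subfields}. We integrate the invariant volume form over cycles in the fibers. The resulting forms have no singularities on the torus and grow only logarithmically, which forces the fibers to be cosets of a subtorus. The canonical base property \cite{PZ,Cha} then takes us from fibrations to arbitrary base fields.

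Section \ref{sec: prelim} develops these tools for volume-preserving vector fields on a torus. In Section \ref{sec: LV}, we treat invariant hypersurfaces and minimality in Subsection \ref{subsec: hyper}, relations between several solutions in Subsection \ref{subsec: relations}, and planar systems in Subsection \ref{subsec: planar}. We end with the counterexamples.

\section{Preliminaries}\label{sec: prelim}

\subsection{Tools from the model theory of differential fields}

We work in a large saturated differentially closed field $(\mathcal U,\delta)$ containing $F$. Its field of constants $\mathcal C$ is larger than $\CC$. All differential fields below are small subfields of $\mathcal U$ containing $\CC$, and $M\forkindep_L K$ means that $M$ and $K$ are algebraically independent over $L$. An extension $L\subset L_1$ of finite transcendence degree is \emph{almost $\mathcal C$-internal} if there is a differential field $K_1\supset L$ with $L_1\forkindep_L K_1$ and $L_1\subset (K_1\mathcal C)^{\alg}$.

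We use the canonical base property of Pillay and Ziegler \cite{PZ}, as strengthened by Chatzidakis \cite[Theorem 2.1]{Cha}.

\begin{fact}\label{fact: cbp}
Let $K_0,L_1$ be algebraically closed differential fields of finite transcendence degree over $L=K_0\cap L_1$. If $L_1=\acl(L,\Cb(K_0/L_1))$, then $L_1$ is almost $\mathcal C$-internal over $L$.
\end{fact}

\begin{cor}\label{cor: cbp}
Let $K,M$ be algebraically closed differential fields, with $M$ of finite transcendence degree over $L=K\cap M$. There is an algebraically closed differential field $L\subset L_1\subset M$, almost $\mathcal C$-internal over $L$, such that $M\forkindep_{L_1}K$.
\end{cor}

\begin{proof}
The field $K_0=\acl(L,\Cb(M/K))\subset K$ has finite transcendence degree over $L$, since it lies in the algebraic closure of finitely many $L$-conjugates of $M$. Let $L_1=\acl(L,\Cb(K_0/M))\subset M$. Then $K_0\cap L_1=L$, so Fact \ref{fact: cbp} applies. From $M\forkindep_{K_0}K$ and $M\forkindep_{L_1}K_0$ we get $M\forkindep_{L_1}K$ by transitivity.
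\end{proof}

We also need the multiplicative case of the Kolchin-Ostrowski theorem \cite{Kol}.

\begin{fact}\label{fact: KO}
Let $g=(g_1,\dots,g_e)$ be non-zero elements with $g_i'/g_i\in K$, and suppose that $K(g)$ and $K$ have the same constants. If the $g_i$ are algebraically dependent over $K$, then $g^m\in K$ for some non-zero $m\in\ZZ^e$.
\end{fact}

\subsection{Toric systems}

It is convenient to work in a class that is closed under monomial changes of variables. Let $T=(\CC^*)^n$, and write
\[\theta_\xi=\sum_i\xi_iX_i\frac{\partial}{\partial X_i},\qquad \Omega=\dlog X_1\wedge\dots\wedge\dlog X_n .\]
We denote the Lie derivative by $\mathcal L$ and the interior product by $\iota$.

A \emph{toric system} over a differential field $K$ is a system $X_i'=X_i\sum_{m\in\ZZ^n}\xi_{m,i}X^m$, where finitely many of the vectors $\xi_m\in K^n$ are non-zero. Its \emph{support} is $S=\{m\neq0:\xi_m\neq0\}$. A solution $x$ with non-zero coordinates satisfies
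\begin{equation}\label{eq: logder}
\frac{(x^l)'}{x^l}=\sum_m\langle l,\xi_m\rangle x^m\qquad(l\in\ZZ^n).
\end{equation}
Unless stated otherwise $K=\CC$, and we identify the system with the vector field $v=\sum_mX^m\theta_{\xi_m}$ on $T$.

\begin{defn}
A toric system over $K$ is \emph{volume-preserving} if $\langle m,\xi_m\rangle=0$ for all $m$. A toric system over $\CC$ is
\begin{itemize}
\item \emph{rigid} if it is volume-preserving and has no invariant complex algebraic hypersurface in $T$,
\item \emph{admissible} if $\langle l,\xi_m\rangle=0$ for all $l,m\in S$ with $\langle l,\xi_0\rangle=\langle m,\xi_0\rangle$.
\end{itemize}
\end{defn}

Admissible systems are volume-preserving, by taking $l=m$. For $LV_{r,A}$ we have $\xi_0=r$, and $\xi_{e_j}$ is the $j$-th column of $A$, where $e_j$ is the $j$-th basis vector. So admissible Lotka-Volterra systems are admissible toric systems.

The identity
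\[\dd(X^m\iota_{\theta_\xi}\Omega)=\langle m,\xi\rangle X^m\Omega\]
shows that $v$ is volume-preserving if and only if $\mathcal L_v\Omega=0$. It also shows that, for $m\neq0$,
\begin{equation}\label{eq: exact}
X^m\Omega\text{ is exact, and }X^m\iota_{\theta_\xi}\Omega\text{ is exact if }\langle m,\xi\rangle=0 .
\end{equation}
Indeed, the second form $\beta$ is then closed, so $\beta=\mathcal L_{\theta_\zeta}\beta=\dd\iota_{\theta_\zeta}\beta$ whenever $\langle m,\zeta\rangle=1$.

Given a generic solution $x$ and a saturated subgroup $\Lambda\subset\ZZ^n$ (one with torsion-free quotient), put
\[M_\Lambda=\CC(x^l:l\in\Lambda)^{\alg}.\]

\begin{lem}\label{lem: quotient}
The field $M_\Lambda$ is a differential field if and only if $\langle\Lambda,\xi_m\rangle=0$ for all $m\notin\Lambda$. In that case, the monomials in $x$ given by a basis of $\Lambda$ form a generic solution of a toric system. This system is volume-preserving, or admissible, whenever the original one is.
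\end{lem}

\begin{proof}
A Laurent polynomial in $x$ lies in $M_\Lambda$ exactly when all its exponents lie in $\Lambda$. Now apply \eqref{eq: logder} to $l\in\Lambda$. The coefficient vectors of the new system are the restrictions to $\Lambda$ of the linear forms $\langle\cdot,\xi_m\rangle$ with $m\in\Lambda$, so both properties are inherited.
\end{proof}

\subsection{Logarithmic forms and periods}\label{subsec: forms}

Let $E/k$ be a finitely generated extension of transcendence degree $n$, in characteristic zero. An $n$-form of $E/k$ is \emph{logarithmic} if it has at most a simple pole along every prime divisor of every smooth model. Equivalently, it is a global section of $\Omega^n(\log D)$ for a normal crossing divisor $D$ on some smooth projective model. We use the following standard properties:
\begin{itemize}
\item logarithmic forms are a $k$-vector space containing all $\dlog g_1\wedge\dots\wedge\dlog g_n$,
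\item they remain logarithmic after a finite extension of $E$ or an extension of $k$,
\item if $k\subset k_1\subset E$, dividing a logarithmic form of $E/k$ by a non-zero top degree form of $k_1/k$ gives a logarithmic form of $E/k_1$.
\end{itemize}
The last one holds because the division does not change the order along a divisor whose valuation is trivial on $k_1$.

\begin{fact}[Deligne {\cite[Corollaire 3.2.13]{DelH}}]\label{fact: deligne}
A non-zero logarithmic form has non-zero de Rham class on every smooth affine model on which it is regular. In particular, it is not exact in any finite extension of $E$.
\end{fact}

Next, let $f:U\to Y$ be a dominant morphism of smooth complex affine varieties of dimensions $n$ and $k$, and let $\Omega$ be a regular $n$-form on $U$. After shrinking $Y$, the map $f$ is smooth and a locally trivial fibration, and $\Omega=f^*\omega\wedge\eta$ with $\omega$ a nowhere vanishing $k$-form on $Y$. A locally constant family of classes $\gamma_y\in H_{n-k}(f^{-1}(y),\CC)$ gives a \emph{period form}
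\[\Theta_\gamma=f^*\Big(\Big(\int_{\gamma_y}\eta\Big)\,\omega\Big).\]
This is a closed multivalued holomorphic $k$-form on $U$. The germs of period forms at a point are a finite-dimensional vector space, stable under monodromy. By the regularity of the Gauss-Manin connection \cite[Th\'eor\`eme II.7.9]{DelR}, period forms have moderate growth.

The following lemma will remove their singularities.

\begin{lem}\label{lem: extension}
Let $T^\circ\subset T$ be a dense Zariski open set, and $\Theta$ a multivalued holomorphic function or form on $T^\circ$. Suppose that for each irreducible hypersurface $H\subset T\setminus T^\circ$ there is a regular vector field $D$ on $T$, not tangent to $H$, with $\mathcal L_D^2\Theta=0$. Then $\Theta$ extends holomorphically to the universal cover of $T$.
\end{lem}

\begin{proof}
Outside an algebraic set $Z$ of codimension at least two, each point of $T\setminus T^\circ$ has local coordinates $(t,h_2,\dots,h_n)$ in which $T\setminus T^\circ=\{t=0\}$ and $D=\partial/\partial t$. The coefficients of any branch of $\Theta$ are affine in $t$, so they extend across $t=0$. Hence $\Theta$ can be continued along every path in $T\setminus Z$. The preimage of $T\setminus Z$ in the universal cover $\CC^n$ is simply connected, and Hartogs' theorem finishes the proof.
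\end{proof}

\subsection{Brestovski's argument in higher dimension}

The next lemma recovers the linear part of a volume-preserving system from its volume form.

\begin{lem}\label{lem: key}
Let $x$ solve a volume-preserving toric system over an algebraically closed differential field $K$, with $x_1,\dots,x_n$ algebraically independent over $K$. Let $\partial$ be the derivation of $K(x)^{\alg}$ that agrees with $\delta$ on $K$ and satisfies $\partial x_i=\xi_{0,i}x_i$. Let $g\in K(x)^{\alg}$ be non-zero and $c\in K$. If $(g'/g-c)\Omega$ is exact as a form over $K$, then $\partial g=cg$.
\end{lem}

\begin{proof}
The derivation $w=\delta-\partial=\sum_{m\neq0}x^m\theta_{\xi_m}$ is $K$-linear, and $\iota_w\Omega=\dd\beta$ for some $\beta$ by \eqref{eq: exact}. Thus
\[\frac{w(g)}{g}\,\Omega=\dlog g\wedge\iota_w\Omega=-\dd(\dlog g\wedge\beta),\]
and so $(\partial g/g-c)\Omega$ is exact. By Fact \ref{fact: deligne}, it is enough to show that this form is logarithmic.

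Choose $t_1,\dots,t_q\in K$, algebraically independent over $\CC$, with $g\in\CC(t,x)^{\alg}$. Then
\[\frac{\partial g}{g}\,\Omega=\sum_i\xi_{0,i}\,\frac{\theta_{e_i}(g)}{g}\,\Omega+\sum_jt_j'\,\frac{g_{t_j}}{g}\,\Omega ,\]
where $g_{t_j}$ is the partial derivative. We have $(\theta_{e_i}(g)/g)\Omega=\pm\dlog g\wedge\bigwedge_{l\neq i}\dlog x_l$, which is logarithmic. The form $(g_{t_j}/g)\Omega$ is the quotient of the logarithmic form
\[\dlog g\wedge\bigwedge_{l\neq j}\dlog t_l\wedge\Omega\]
of $\CC(t,x,g)/\CC$ by a top degree form of $\CC(t)/\CC$. It is therefore logarithmic over $\CC(t)$, and hence over $K$.
\end{proof}

\subsection{Almost fibrations and forking for rigid systems}

We now show that every almost fibration of a rigid system is monomial.

\begin{thm}\label{thm: subfields}
Let $x$ be a generic solution of a rigid toric system. Every algebraically closed differential field $\CC\subset L\subset\CC(x)^{\alg}$ is of the form $M_\Lambda$.
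\end{thm}

\begin{proof}
Let $k=\trdeg(L/\CC)$, and assume as we may that $0<k<n$. If $g$ is a transcendence basis of $L$, then $L_0=\CC(g,g')$ is a differential field. Choose smooth affine models $Y$ of $L_0$ and $U$ of $L_0(x)$ on which $\delta$ is a regular vector field. We arrange that $\pi:U\to T$ is \'etale and that $f:U\to Y$ is as in Subsection \ref{subsec: forms}. Let $T^\circ\subset T$ be a dense Zariski open set over which $\pi$ is a finite covering. Consider the period forms $\Theta_\gamma$ of $\pi^*\Omega$.

They are not all zero. Indeed, $\eta$ is a non-zero logarithmic form of $L_0(x)/L_0$, so it restricts to a non-zero logarithmic form on a general fiber of $f$. By Fact \ref{fact: deligne} it has a non-zero period there.

They are also invariant. For small times, the flow on $U$ is defined near a compact cycle representing $\gamma_y$. It covers the flow on $Y$, carries this cycle to a representative of $\gamma$ in a nearby fiber, and preserves $\pi^*\Omega$. Hence $\mathcal L_v\Theta_\gamma=0$.

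Fix $u\in\pi^{-1}(T^\circ)$, and view the space $\mathcal P$ of germs of period forms at $u$ as a space of germs at $\pi(u)$. Its elements continue along all paths in $T^\circ$, so they extend to the universal cover of $T$ by Lemma \ref{lem: extension}. Loops in $\pi^{-1}(T^\circ)$ preserve $\mathcal P$, and their images form a subgroup of finite index in $\pi_1(T)=\ZZ^n$. So some $q\ZZ^n$ with $q\geq1$ acts on $\mathcal P$, and has an eigenvector $\Theta\neq0$. For a suitable $\mu\in\CC^n$, the form $X^{-\mu}\Theta$ is single-valued and holomorphic on the torus with coordinates $X_i^{1/q}$. By moderate growth its coefficients are Laurent polynomials. We obtain a finite sum
\[\Theta=\sum_\lambda X^\lambda\,\Xi_\lambda,\qquad\lambda\in\mu+\tfrac1q\ZZ^n,\]
where the $\Xi_\lambda$ are non-zero $k$-forms with constant coefficients in the $\dlog X_i$.

\begin{claim}
Every exponent $\lambda$ in this sum has real part zero.
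\end{claim}

\begin{proof}[Proof of claim]
Suppose not. After permuting the coordinates and possibly inverting $X_1$, some $\lambda_1$ has negative real part. The values of $\lambda_1$ differ by rational numbers, so a unique one, $\sigma$, has least real part. Write the corresponding part of $\Theta$ as
\[X_1^\sigma(\dlog X_1\wedge\alpha+\beta),\]
with $\alpha,\beta$ forms in $X_2,\dots,X_n$. This part is closed, which gives $\sigma\beta=\dd\alpha$. Thus $\alpha\neq0$.

Let $P$ be a polynomial vanishing on $T\setminus T^\circ$ and not divisible by $X_1$. Pick a point of $(\CC^*)^{n-1}$ at which neither $P(0,\cdot)$ nor a chosen branch of $\alpha$ vanishes. Varying $k-1$ suitable coordinates along short real segments, we obtain a compact box $B$ such that $\alpha$ has non-zero integral over every $(k-1)$-dimensional sub-box. (If $k=1$, then $B$ is a point.) For $B$ and $\epsilon$ small, $\Sigma=(0,\epsilon]\times B$ lies in $T^\circ$. With $\Sigma_\tau=[\tau,\epsilon]\times B$, we have
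\begin{equation}\label{eq: lower}
\int_{\Sigma_\tau}\Theta\ \sim\ -\frac{\tau^\sigma}{\sigma}\int_B\alpha\qquad\text{as }\tau\to0 .
\end{equation}
We show that this integral is $O(|\log\tau|^n)$, which is a contradiction.

Our branch of $\Theta$ is reached by a path in $T^\circ$, so it is a period form $\Theta_\gamma$ along some lift $\Sigma\to U$. This lift is semialgebraic. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, the map $\Sigma\times_YU\to\Sigma$ is semialgebraically trivial over each piece of a finite semialgebraic partition of $\Sigma$. After shrinking $B$ and $\epsilon$, we may assume there is only one piece. Let $W$ be the fiber, and let $\Phi:\Sigma\times W\to T$ be the resulting continuous semialgebraic map. Write $\gamma$ as a complex linear combination of compact semialgebraic cycles $Z$ of $W$, of dimension $n-k$. By Fubini's theorem, it suffices to prove
\[\int_{\Sigma_\tau\times Z}|\Phi^*\Omega|=O(|\log\tau|^n).\]
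Here we integrate over the smooth locus, whose complement has smaller dimension.

The maximum of the functions $|X_i\circ\Phi|^{\pm1}$ on $\Sigma_\tau\times Z$ is a semialgebraic function of $\tau$, so it is at most $\tau^{-C}$ for some $C$ and all small $\tau$. Expand $\Omega$ into $2^n$ terms, each a constant times $\dd\phi_1\wedge\dots\wedge\dd\phi_n$ with $\phi_i\in\{\log|X_i|,\arg X_i\}$. The map $(\phi_1,\dots,\phi_n)\circ\Phi$, with values in a product of lines and circles, sends $\Sigma_\tau\times Z$ into a set of volume $O(|\log\tau|^n)$. On $\Sigma\times Z$ it has the same fibers as a semialgebraic map, namely the one with components $|X_i|\circ\Phi$ or $(X_i/|X_i|)\circ\Phi$. So the number of isolated points of a fiber is uniformly bounded. The area formula now gives the required estimate, contradicting \eqref{eq: lower}.
\end{proof}

Since the exponents differ by rational vectors, the claim leaves only one of them, and $\Theta=X^\lambda\Xi_\lambda$. The kernel of $\Theta$ is the tangent space to the fibers of $f$. It is therefore given by a constant subspace $\mathfrak h$ of dimension $n-k$ in the Lie algebra of $T$. The images of the fibers in $T$ are algebraic of dimension $n-k$ and are locally cosets of $\exp\mathfrak h$. Hence the Zariski closure of $\exp\mathfrak h$ is a subtorus of dimension $n-k$. Its annihilator $\Lambda$ has rank $k$. The monomials $x^l$ with $l\in\Lambda$ are locally constant on the fibers of $f$, so they are algebraic over $L_0$. Comparing transcendence degrees, $L=M_\Lambda$.
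\end{proof}

We can now describe forking over an arbitrary differential field.

\begin{thm}\label{thm: forking}
Let $x$ be a generic solution of a rigid toric system and $K$ an algebraically closed differential field. Put $\Lambda=\{l\in\ZZ^n:x^l\in K\}$.
\begin{enumerate}
\item We have $K\cap\CC(x)^{\alg}=M_\Lambda$. There is a saturated $\Lambda_1\supset\Lambda$ such that $(x^l)'/x^l\in M_\Lambda$ for all $l\in\Lambda_1$, and $\CC(x)\forkindep_{M_{\Lambda_1}}K$.
\item If $K(x)$ and $K$ have the same constants, then $\trdeg(x/K)=n-\rk\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Corollary \ref{cor: cbp} to $M=\CC(x)^{\alg}$. By Theorem \ref{thm: subfields}, we have $L=M_\Lambda$, and $L_1=M_{\Lambda_1}$ for some $\Lambda_1$. Write $\Lambda_1=\Lambda\oplus\Lambda_2$, and let $g$ be the monomials given by a basis of $\Lambda_2$. By Lemma \ref{lem: quotient}, $g$ solves a toric system over $L$. If $m\in\Lambda_1\setminus\Lambda$, then $\xi_m$ is orthogonal to both $m$ and $\Lambda$, and hence to the $\Lambda_2$-component of $m$. So this system is volume-preserving.

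By almost internality, there is an algebraically closed differential field $K_1\supset L$ over which $g$ is algebraically independent, with $g$ algebraic over $K_1\mathcal C$. Let $C_1$ be the field of constants of $K_1(g)$. As $K_1(g)$ and $\mathcal C$ are linearly disjoint over $C_1$, the tuple $g$ is algebraic over $K_1C_1$. Now apply Lemma \ref{lem: key} over $K_1$, with $c=0$, to the non-zero elements of $C_1$. It shows that $\partial$ vanishes on $C_1$. So $\delta=\partial$ on $K_1C_1$, and hence on $K_1(g)$. This gives $g_i'/g_i\in K_1\cap L_1=L$, proving (1).

For (2), no non-trivial monomial in $g$ lies in $K$, by the definition of $\Lambda$. By Fact \ref{fact: KO}, $g$ is algebraically independent over $K$, that is, $L_1\forkindep_LK$. By (1) and transitivity, $M\forkindep_LK$.
\end{proof}

\section{Lotka-Volterra systems}\label{sec: LV}

We group the terms of a toric system by growth rate. Put $\theta=\theta_{\xi_0}$, and for $\rho\in\CC$ put
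\[S_\rho=\{m\in S:\langle m,\xi_0\rangle=\rho\},\qquad v_\rho=\sum_{m\in S_\rho}X^m\theta_{\xi_m}.\]
Then
\begin{equation}\label{eq: weights}
v=\theta+\sum_\rho v_\rho,\qquad[\theta,v_\rho]=\rho\,v_\rho .
\end{equation}
Admissibility says that $v_\rho(X^m)=0$ for $m\in S_\rho$. In an admissible system we therefore have
\begin{equation}\label{eq: second}
D\big(D(X^l)/X^l\big)=0\qquad\text{for all }l\in\ZZ^n\text{, if }D=\theta\text{ or }D=v_\rho .
\end{equation}

\subsection{Invariant hypersurfaces and minimality}\label{subsec: hyper}

For $LV_{a,b,c,d}$ with $b\neq d$, the next result recovers the classification of complex invariant curves in \cite{DN,DEJ}.

\begin{prop}\label{prop: hyper}
An invariant hypersurface of a volume-preserving toric system is invariant under $\theta$ and under every $v_\rho$. An admissible toric system is rigid unless $v(X^l)=0$ for some $l\neq0$.
\end{prop}

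\begin{proof}
Let $P$ be an irreducible Laurent polynomial with $v(P)=QP$ for a Laurent polynomial $Q$, and let $c$ be the constant term of $Q$. By \eqref{eq: exact}, $(Q-c)\Omega$ is exact. Lemma \ref{lem: key}, applied in the differential field $(\CC(X),v)$, gives $\theta(P)=cP$. The vector fields preserving the ideal $(P)$ form a Lie algebra containing $v$ and $\theta$. By \eqref{eq: weights} it contains every $v_\rho$.

Now suppose that the system is admissible, and fix $\rho$. We have $v_\rho(X^l)=\ell(l)X^l$, where $\ell(l)=\sum_{m\in S_\rho}\langle l,\xi_m\rangle X^m$. Giving $X^l$ the degree $\ell(l)$ grades the ring of Laurent polynomials by the torsion-free group $\ell(\ZZ^n)$. By admissibility, each Laurent polynomial $\ell(l)$ is itself homogeneous of degree zero, and is killed by $v_\rho$. Write $P=P_1+\dots+P_q$ as a sum of non-zero homogeneous parts of distinct degrees $\ell_1,\dots,\ell_q$. Then
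\[\prod_{j>1}(v_\rho-\ell_j)\,P=\prod_{j>1}(\ell_1-\ell_j)\,P_1\]
is a non-zero homogeneous multiple of $P$. In a domain graded by a torsion-free abelian group, divisors of non-zero homogeneous elements are homogeneous. So $q=1$.

Since $P$ is not a unit, it has two distinct exponents. Their difference $l$ satisfies $\theta(X^l)=0$ and $v_\rho(X^l)=0$ for all $\rho$. Hence $v(X^l)=0$.
\end{proof}

\begin{rem}\label{rem: exist}
In particular, an admissible toric system with a generic solution in $F$ is rigid. An admissible $LV_{r,A}$ is rigid if the rows of $(r\,|\,A)$ are $\QQ$-linearly independent. It then has no non-constant rational first integral. So for each $e$, the Wronskian with respect to $v$ of the monomials of degree at most $e$ is a non-zero polynomial. A holomorphic solution starting outside the zero sets of these polynomials is generic.
\end{rem}

\begin{proof}[Proof of Theorem \ref{B}(1)]
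Let $x$ be a generic solution. If $l^TA=0$ for some non-zero $l\in\ZZ^n$, then $\CC(x^l)$ is a differential field. If a set $I$ witnesses that $A$ is reducible, then $\CC(x_i:i\in I)$ is a differential field. In both cases the system is not minimal.

Conversely, suppose that $A$ is irreducible and $\rk_\QQ A=n$. The system is rigid by Proposition \ref{prop: hyper}. Let $K$ be an algebraically closed differential field, and take $\Lambda,\Lambda_1$ from Theorem \ref{thm: forking}(1).

If $\Lambda=0$, then every $l\in\Lambda_1$ has $(x^l)'/x^l\in\CC$, so $l^TA=0$. Thus $\Lambda_1=0$ and $\trdeg(x/K)=n$. If $\Lambda\neq0$, some column of $A$ is not orthogonal to $\Lambda$, so $\Lambda$ contains some $e_j$ by Lemma \ref{lem: quotient}. By the same lemma, $e_i\in\Lambda$ and $a_{ij}\neq0$ imply $e_j\in\Lambda$. Irreducibility gives $\Lambda=\ZZ^n$, and $\trdeg(x/K)=0$.
\end{proof}

\subsection{Relations between several solutions}\label{subsec: relations}

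We begin with finite correspondences.

\begin{lem}\label{lem: corr}
Let $x,y$ be generic solutions in $F$ of admissible toric systems, with $\CC(x)^{\alg}=\CC(y)^{\alg}$. Then each $y_i$ has a positive power of the form $cx^l$, with $c\in\CC^*$.
\end{lem}

\begin{proof}
Let $M=\CC(x)^{\alg}$. We mark the objects attached to the system of $y$ with a tilde, and view all vector fields as derivations of $M$. The forms $\Omega$ and $\tilde\Omega$ are both killed by $\mathcal L_\delta$. Their ratio is therefore a constant of $F$, and lies in $\CC^*$. By \eqref{eq: exact}, the form $(y_i'/y_i-\tilde\xi_{0,i})\tilde\Omega$ is exact, and hence so is $(y_i'/y_i-\tilde\xi_{0,i})\Omega$. Lemma \ref{lem: key} gives $\theta(y_i)=\tilde\xi_{0,i}y_i$ for all $i$, that is, $\theta=\tilde\theta$.

By \eqref{eq: weights}, the $v_\rho$ are the components of $\delta-\theta$ in the eigenspaces of $[\theta,\cdot\,]$. So $v_\rho=\tilde v_\rho$ for all $\rho$. Applying \eqref{eq: second} to the system of $y$, we get $D^2(\log y_i)=0$ for $D=\theta$ and for $D=v_\rho$.

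Now regard $y_i$ as an algebraic function on the torus $T$ with coordinates $x$. Its branches are holomorphic and non-zero on some dense Zariski open set. The system of $x$ is rigid, so no hypersurface of $T$ is invariant under $\theta$ and all the $v_\rho$. By Lemma \ref{lem: extension}, $\log y_i$ is holomorphic on the universal cover of $T$. Since $y_i$ has finitely many branches, it is a single-valued, holomorphic and nowhere vanishing algebraic function on the torus with coordinates $x_j^{1/q}$, for some $q$. Such a function is a unit of the ring of Laurent polynomials, and thus a constant times a monomial.
\end{proof}

For a tuple $z$ from $F^*$, let $G(z)$ be the subgroup of $F^*/\CC^*$ generated by its coordinates. This group is free abelian, of rank at least $\trdeg(z/\CC)$.

\begin{prop}\label{prop: pair}
If $x,y$ are generic solutions in $F$ of admissible toric systems, then $\trdeg(x,y/\CC)=\rk G(x,y)$.
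\end{prop}

\begin{proof}
Let $n,p$ be the lengths of $x,y$, and let $k$ be the transcendence degree of $L=\CC(x)^{\alg}\cap\CC(y)^{\alg}$. Theorem \ref{thm: forking}, with $K=\CC(y)^{\alg}$, gives $\trdeg(x,y/\CC)=n+p-k$.

By Theorem \ref{thm: subfields} and Lemma \ref{lem: quotient}, we have $L=\CC(\bar x)^{\alg}=\CC(\bar y)^{\alg}$, where $\bar x$ and $\bar y$ are $k$-tuples of monomials in $x$ and $y$ respectively, and are generic solutions of admissible toric systems. By Lemma \ref{lem: corr}, $G(x)\cap G(y)$ has rank at least $k$. Hence $\rk G(x,y)\le n+p-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $w$ be a tuple from $F^*$ representing a basis of $G(z)$. We show by induction on $s$ that $w$ is a generic solution of an admissible toric system.

First, $\trdeg(z/\CC)=\rk G(z)$. This is clear for $s=1$. For $s>1$, apply Proposition \ref{prop: pair} to $x^{(s)}$ and the tuple obtained from the first $s-1$ solutions. So $w$ is algebraically independent over $\CC$.

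Write $z_i=c_iw^{m_i}$ with $c_i\in\CC^*$, and note that $m_i\neq0$. Each $w_j'/w_j$ is an integer combination of the $z_i'/z_i$. Thus $w$ solves a toric system, with coefficients $\xi_m$ say, whose support is contained in $\{m_1,\dots,m_N\}$. Suppose that $z_i$ is the coordinate $x_p$ of one of our solutions $x$, with system $LV_{r,A}$. Then
\[\sum_m\langle m_i,\xi_m\rangle w^m=\frac{z_i'}{z_i}=r_p+\sum_qa_{pq}x_q .\]
Comparing constant terms gives $\langle m_i,\xi_0\rangle=r_p$. If $m\neq0$ and $\langle m_i,\xi_m\rangle\neq0$, then $w^m$ is proportional to some $x_q$ with $a_{pq}\neq0$. In that case $\langle m,\xi_0\rangle=r_q\neq r_p$. So the system of $w$ is admissible, which completes the induction.

This system is rigid by Remark \ref{rem: exist}, and Theorem \ref{thm: forking}(2) applied to $w$ gives the formula for $\trdeg(z/K)$. The second formula follows because $z^m\in\CC$ if and only if $(z^m)'/z^m=0$. Finally, pairwise non-proportional $z_i$ are scalar multiples of distinct non-constant monomials in $w$, which proves the last assertion.
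\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Let $x,y$ be two of the solutions, and $A$ the matrix of the system of $x$. Let $I$ be the set of $i$ such that $x_i$ is proportional to a coordinate of $y$. For $i\in I$, the element $x_i'/x_i=r_i+\sum_ja_{ij}x_j$ is an affine combination of coordinates of $y$. By the last assertion of Theorem \ref{A}, $a_{ij}=0$ for all $j\notin I$. So if $I$ is non-empty, it contains every index. By symmetry, $x$ and $y$ would then be equivalent.

All the coordinates of all the solutions are therefore pairwise non-proportional, and are linearly independent together with $1$. Hence the $\QQ$-linear relations between their logarithmic derivatives are the families of rational vectors $(l_k)$ with
\[l_k^TA^{(k)}=0\ \text{ for all }k,\qquad\sum_k\langle l_k,r^{(k)}\rangle=0 .\]
If $n_k$ is the length of $x^{(k)}$, these form a space of dimension
\[\sum_k\big(n_k-\rk_\QQ A^{(k)}\big)-\dim_\QQ\sum_kE(r^{(k)},A^{(k)}).\]
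The result follows from Theorem \ref{A}.
\end{proof}

\begin{rem}\label{rem: constants}
For minimal systems, Theorem \ref{B}(2) holds in every differential field extension of $\CC$, because their generic solutions create no new constants. Indeed, if $K$ is algebraically closed and $c\in K(x)^{\alg}\setminus K$ is a constant, then $\trdeg(x/K)=n$ and $\trdeg(x/K(c))=n-1$. As $n\geq2$, this contradicts minimality.
\end{rem}

\subsection{Planar systems, including the case \texorpdfstring{$b=d$}{b=d}}\label{subsec: planar}

The system $LV_{a,b,c,b}$ is not admissible, but it becomes so after a birational change of variables. This change of variables is implicit in Varma's explicit solution \cite{Var}, and the equation for $cx-ay$ is used in \cite{DN,DEJ}.

\begin{proof}[Proof of Theorem \ref{C}]
Replacing $(x_k,y_k)$ by $(c_kx_k,a_ky_k)$, we may assume that $a_k=c_k=1$. We drop the index for a moment, and show that $\CC(x,y)$ is always generated by a generic solution of an admissible Lotka-Volterra system.
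\begin{itemize}
\item Suppose $b\neq d$ and $xy\neq0$. The system is rigid by Proposition \ref{prop: hyper}. The locus of $(x,y)$ over $\CC$ is invariant and is not a point, so $(x,y)$ is generic.
\item Suppose $b=d$ and $xy(x-y)\neq0$. Then $z=x-y$ and $w=y/x$ generate $\CC(x,y)$ and satisfy
\[z'=bz,\qquad w'=zw .\]
This system has growth rates $b$ and $0$, so it is admissible. It is rigid by Proposition \ref{prop: hyper}, and as before $(z,w)$ is generic.
\item Otherwise $x=0$, or $y=0$, or $b=d$ and $x=y$. Then $\CC(x,y)=\CC(u)$, where $u$ is respectively $y$, $x$ or $x/(x+b)$. In each case $u'=\lambda u$, which is an admissible system with one species.
\end{itemize}
By Theorem \ref{A}, the transcendence degree we want is the dimension of $V_1+V_2+V_3$, where $V_1$, $V_2$, $V_3$ are the $\QQ$-spans of
\[\{b_k+y_k,\ d_k+x_k\}_{k\in I},\qquad\{\lambda_k\}_{k\notin I},\qquad\{x_k-y_k\}_{k\in J}.\]

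Let $k,l\in I$. If $x_k$ is proportional to $x_l$, then $b_k+y_k=b_l+y_l$. The last assertion of Theorem \ref{A} forces $y_k=y_l$, and the same argument then gives $x_k=x_l$. By symmetry, any proportionality between coordinates of these two solutions gives $\{x_k,y_k\}=\{x_l,y_l\}$. So the solutions indexed by $I$ have exactly $2\nu$ distinct coordinates, and these are pairwise non-proportional. None is proportional to a non-zero $x_j-y_j$ with $j\in J$, since the latter has constant logarithmic derivative. Using the last assertion of Theorem \ref{A} once more, we see that $\dim V_1=2\nu$ and that the sum $V_1+V_2+V_3$ is direct.
\end{proof}

The case $I=\{1,\dots,s\}$, together with Remark \ref{rem: constants}, is the main theorem of \cite{DEJ}.

\subsection{The hypotheses of Theorem \ref{A}}\label{subsec: examples}

We finish by showing that Theorem \ref{A} fails if we drop genericity or either half of admissibility. Each example has a linear relation that the theorem would forbid.

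\begin{exmp}[Non-generic solutions]
The system
\[X_1'=X_1(1-X_3),\qquad X_2'=-X_1X_2,\qquad X_3'=X_3(2-2X_1-X_2)\]
is admissible. Its matrix is irreducible and invertible, so it is minimal. With $u=e^t/(1+e^t)$, it has the solution $(u,1-u,u)$, whose coordinates are all non-constant and satisfy $x_1+x_2=1$.
\end{exmp}

\begin{exmp}[Equal growth rates]
Consider the food chain
\[X_1'=X_1(1-X_2),\qquad X_2'=X_2(X_1-X_3),\qquad X_3'=X_2X_3 .\]
Here $\theta=X_1\,\partial/\partial X_1$, $v_1=X_1X_2\,\partial/\partial X_2$ and $v$ span the tangent space at every point of $T$. The system is thus rigid by Proposition \ref{prop: hyper}, and has generic holomorphic solutions $x$ as in Remark \ref{rem: exist}. Apply the birational map, familiar from Lusztig's work on total positivity,
\[y=\Big(\frac{x_1x_3}{x_2+x_3},\ \frac{x_1x_2}{x_2+x_3},\ x_2+x_3\Big).\]
Direct differentiation shows that $y$ is a generic solution of
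\[Y_1'=Y_1(1-Y_2),\qquad Y_2'=Y_2(1+Y_1-Y_3),\qquad Y_3'=Y_2Y_3 ,\]
while $y_3=x_2+x_3$.
\end{exmp}

\begin{exmp}[Self-interaction]
Consider the two systems
\[X'=X(\sqrt2-X+Y),\qquad Y'=Y(\pm1+X+Y).\]
They have no non-constant rational first integral $R$. Otherwise, after subtracting a suitable constant from $R$, its lowest degree part at the origin would be a non-constant rational first integral of the linear part. So they have generic holomorphic solutions. If $(x,y)$ is one for the sign $+$, then
\[(\tilde x,\tilde y)=\Big(\frac{xy}{y+1},\ y+1\Big)\]
is one for the sign $-$, and $\tilde y-y=1$.
\end{exmp}

\end{document}
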